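# A BPX preconditioner that is uniform in the kernel, the mesh and the polynomial degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borthagaray, Nochetto, Wu and Xu constructed a BPX preconditioner for the fractional Laplacian with linear elements on bisection grids. Its condition number is bounded independently of the order $s$ and the number of levels. We prove one bound that holds simultaneously for all isotropic Lévy operators, all polynomial degrees and all nested shape-regular mesh hierarchies. We prove the same uniformity for a V-cycle. We also construct a preconditioner of linear cost for the censored fractional Laplacian that remains uniform as $s\to1/2$, where the earlier bound blows up.

## 1. Introduction

The best previous results known to us for these nonlocal operators are the following.

| Reference | Operator and method | Uniformity in the operator | Degree | Meshes |
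|---|---|---|---|---|
| Faustmann, Melenk, Parvizi [FMP] | $(-\Delta)^s$, additive | fixed $s$ | lowest order | bisection |
| Borthagaray, Nochetto, Wu, Xu [BNWX] | $(-\Delta)^s$, additive | uniform in $s\in(0,1)$ | $p=1$ | quasi-uniform or bisection |
| Lu, Nie, Zhang, Zhang [LNZZ] | a class of integrable kernels, additive | uniform in the horizon | $p=1$ | quasi-uniform |
| Faustmann, Hilbert, Miraçi, Praetorius [FHMP] | $(-\Delta)^s$, V-cycle | fixed $s$ | uniform in $p$ | bisection |

The result of [BNWX] also covers the spectral fractional Laplacian, and the censored one for $s>1/2$ bounded away from $1/2$. Sums of Sobolev norms on quasi-uniform meshes were treated in [BPV]. Degree-robust Schwarz methods for local and hypersingular operators appear in [SMPZ, KMR, LZ].

We prove three new results.

1. **Theorem 1** gives a BPX preconditioner that is uniform in the operator, the degree and the mesh at once. The operator class contains all those in the table, and no refinement rule is prescribed. To our knowledge, joint uniformity in $s$ and $p$ is new even for $(-\Delta)^s$.
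2. **Theorem 2** gives a V-cycle with the same uniformity for all isotropic Lévy operators.
3. **Theorem 3** removes the exception for the censored Laplacian in [BNWX]. It holds for $p=1$, uniformly in $s\in[1/4,1)$.

We do not treat anisotropic meshes, variable degree, or the cost of applying the nonlocal stiffness matrix.

## 2. Setting and results

### Meshes and spaces

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz polytope with boundary $\Gamma$. After a dilation, $\operatorname{diam}\Omega=1$. Let $\mathcal T_0,\dots,\mathcal T_L$ be nested conforming triangulations by closed simplices, and put $h_T=\operatorname{diam}T$. We assume only that, for some constant $\sigma$,

$$
\begin{gathered}
h_T^d\le\sigma|T|\ \text{ for all }T,\qquad h_T\ge1/\sigma\ \text{ for }T\in\mathcal T_0,\\
h_T\le\sigma h_{T'}\ \text{ whenever }T\in\mathcal T_\ell\text{ meets }T'\in\mathcal T_\ell\cup\mathcal T_{\ell+1}.
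\end{gathered}\tag{M}
$$

This includes uniform refinement and the sequences of compatible bisections used in [BNWX].

Let $V\subset H^1_0(\Omega)$ consist of the continuous piecewise polynomials of degree at most $p\geq 1$ on $\mathcal T_L$, extended by zero. For each vertex $z$ of $\mathcal T_L$, including those on $\Gamma$, let $V_z\subset V$ consist of the functions supported in the star of $z$.

Let $\Phi_\ell$ be the set of piecewise affine hat functions of $\mathcal T_\ell$, including the boundary hats. Put $\Phi=\bigcup_\ell\Phi_\ell$, so that a function occurring on several levels is counted once. A hat $\phi$ has vertex $z_\phi$, support $\omega_\phi$ and size $h_\phi=\operatorname{diam}\omega_\phi$. Split $\Phi=\Phi^\circ\cup\Phi^\Gamma$ according to whether $z_\phi\in\Omega$ or $z_\phi\in\Gamma$.

If $\phi$ first occurs on level $\ell\ge1$ and $\chi\in\Phi_{\ell-1}$, put $P_{\phi\chi}=\chi(z_\phi)$. All other entries of $P$ are zero. When $P_{\phi\chi}>0$, we call $\chi$ a *parent* of $\phi$, and $\phi$ a *child* of $\chi$.

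### Operators

Let $\mathcal G$ be the set of all concave functions $g:(0,\infty)\to(0,\infty)$. For $g\in\mathcal G$ define

$$
\psi(r)=\frac1{g(r^{-2})},\qquad
\|v\|_g^2=\int_{\mathbb R^d}\psi(|\xi|)\,|\hat v(\xi)|^2\,d\xi,\qquad
\beta(h)=g(h^2)-g(h^2/4).
$$

The Fourier transform is unitary, and $\|\cdot\|$ denotes the $L^2$ norm. A symmetric bilinear form $a$ is *of type $(g,\Lambda)$* if

$$\Lambda^{-1}\|v\|_g^2\le a(v,v)\le\Lambda\|v\|_g^2\qquad(v\in V).$$

The integral fractional Laplacian corresponds to $g(\tau)=\tau^s$. The kernels of [LNZZ], with horizon $\delta$, correspond to $g(\tau)=\tau+\delta^2$.

Write $\delta_yv=v(\cdot+y)-v$. An *isotropic Lévy form* is a nonzero form

$$
a(u,v)=\kappa(u,v)+\alpha(\nabla u,\nabla v)+\frac12\int(\delta_yu,\delta_yv)\,\nu(dy),
$$

where $\kappa,\alpha\ge0$ and $\nu$ is a radially symmetric measure on $\mathbb R^d\setminus\{0\}$ with $\int\min(1,|y|^2)\,\nu(dy)<\infty$. When $d=1$, we also require $\nu$ to have a density that is nonincreasing in $|y|$. Put

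$$m(\tau)=\kappa+\frac\alpha\tau+\int\frac{|y|^2}{\tau+|y|^2}\,\nu(dy).$$

**Proposition 1.**

(a) For every isotropic Lévy form, $1/m\in\mathcal G$, and the Fourier symbol of $a$ is comparable to $m(|\xi|^{-2})$ with constants depending only on $d$. Thus $a$ is of type $(1/m,\Lambda(d))$.

(b) For every $g\in\mathcal G$, the form of $\psi(\sqrt{-\Delta_D})$ is of type $(g,\Lambda(\Omega))$. Here $\Delta_D$ is the Dirichlet Laplacian on $\Omega$.

Part (a) requires no scaling condition on the kernel. It covers tempered, truncated and distributed-order fractional Laplacians, mixed local and nonlocal operators, time-step operators $I+t(-\Delta)^s$, and $\log(I-\Delta)$.

### Main results

Let $A:V\to V'$ be the operator of $a$. For $r\in V'$, let $u_z\in V_z$ solve $a(u_z,v)=r(v)$ for all $v\in V_z$. Define

$$
Br=\sum_{\phi\in\Phi^\circ}\beta(h_\phi)\,h_\phi^{-d}\,r(\phi)\,\phi+\sum_zu_z.\tag{2.1}
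$$

**Theorem 1.** If $a$ is of type $(g,\Lambda)$, then
$$\operatorname{cond}(BA)\le C(\Omega,\sigma,\Lambda).$$
The constant is independent of $g$, $p$ and $L$. In particular, with $g=1/m$, one constant $C(\Omega,\sigma)$ serves for all isotropic Lévy forms.

Given the values of $r$ on the finest hats, the first sum in (2.1) costs $O(\#\mathcal T_L)$ operations by Lemma 3. Each patch problem has dimension $O(p^d)$. For $p=1$ and $g(\tau)=\tau^s$, we have $\beta(h)=(1-4^{-s})h^{2s}$, and (2.1) is equivalent to the graded-grid preconditioner of [BNWX].

**Theorem 2.** Let $a$ be an isotropic Lévy form, and let $g\in\mathcal G$ satisfy $\Lambda^{-1}\le gm\le\Lambda$. Let $\Pi_\phi$ and $\Pi_z$ be the $a$-orthogonal projections onto $\operatorname{span}\phi$ and $V_z$. Put $\theta_\phi=\beta(h_\phi)/g(h_\phi^2)$. For every ordering of the factors within each product,

$$
E=\prod_z(I-\Pi_z)\prod_{\phi\in\Phi^\circ}(I-\theta_\phi\Pi_\phi)
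\quad\text{satisfies}\quad\|E\|_a\le q(\Omega,\sigma,\Lambda)<1.
$$

If the hats are ordered by level, $EE^*$ is the error operator of a symmetric V-cycle with local smoothing. For $(-\Delta)^s$ one may take $\theta_\phi=1-4^{-s}$.

The censored fractional Laplacian has, up to normalization, the form

$$
a_s(v,v)=(1-s)|v|_{s,\Omega}^2,\qquad
|v|_{s,\Omega}^2=\iint_{\Omega\times\Omega}\frac{|v(x)-v(x')|^2}{|x-x'|^{d+2s}}\,dx\,dx'.
$$

Let $A_s$ be its operator on $V$. For this problem only, adjoin the constant function $\mathbf 1$ as the common parent of $\Phi_0$, by setting $P_{\phi\mathbf 1}=1$ for $\phi\in\Phi_0$. Put

$$w_\phi=h_\phi^{d-2s},\qquad w_{\mathbf 1}=0,\qquad\Psi=(\Phi^\Gamma\setminus\Phi_L)\cup\{\mathbf 1\}.$$

Set $\gamma_\phi=0$ and $\tilde\phi=0$ for $\phi\in\Phi^\Gamma\cap\Phi_L$. For $\chi\in\Psi$, define recursively, from children to parents,

$$
\begin{gathered}
D_\chi=\sum_{\phi\in\Phi^\Gamma}P_{\phi\chi}w_\phi(1-\gamma_\phi),\qquad
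\gamma_\chi=\frac{w_\chi}{w_\chi+D_\chi},\\
\tilde\chi=\sum_{\phi\in\Phi^\circ}P_{\phi\chi}\phi+\sum_{\phi\in\Phi^\Gamma}P_{\phi\chi}\gamma_\phi\tilde\phi.
\end{gathered}\tag{2.2}
$$

Every $\chi\in\Psi$ has a child in $\Phi^\Gamma$. By induction, $D_\chi>0$, $0\le\gamma_\chi<1$ and $\tilde\chi\in V$.

**Theorem 3.** Let $p=1$ and

$$
B_sr=\sum_{\phi\in\Phi^\circ}\frac{r(\phi)}{w_\phi}\,\phi+\sum_{\chi\in\Psi}\frac{r(\tilde\chi)}{w_\chi+D_\chi}\,\tilde\chi.
$$

Then $\operatorname{cond}(B_sA_s)\le C(\Omega,\sigma)$ for all $s\in[1/4,1)$ and all $L$. Setting up and applying $B_s$ costs $O(\#\mathcal T_L)$ operations.

Below, the constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $\sigma$ and, where it occurs, $\Lambda$.

## 3. Symbols

A positive concave function $g$ on $(0,\infty)$ is nondecreasing, and $g(\tau)/\tau$ is nonincreasing. Hence

$$\psi(r)\le\psi(r')\le(r'/r)^2\psi(r)\qquad(r\le r').\tag{3.1}$$

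So $\psi$ is quasi-concave as a function of $r^2$, and lies within a factor $2$ of its least concave majorant. The integral representation of concave functions (see [BL, §5.4]) gives $\kappa,\alpha\ge0$ and a measure $\mu$ such that

$$
\psi(r)\le\kappa+\alpha r^2+\int_0^\infty\min(1,t^2r^2)\,\mu(dt)\le2\psi(r).\tag{3.2}
$$

If the support of $v$ has diameter at most $h$, then $|\hat v|^2\le(2\pi)^{-d}h^d\|v\|^2$. Therefore

$$\int_{|\xi|\le1/h}|\hat v|^2\le\tfrac12\|v\|^2.\tag{3.3}$$

Together with $\psi(r)\le(1+h^2r^2)\psi(1/h)$, this gives

$$\|\phi\|_g^2\simeq h_\phi^d/g(h_\phi^2)\qquad(\phi\in\Phi^\circ).\tag{3.4}$$

By Stein's theorem [St, Ch. VI, Theorem 5], each of $\Omega$ and $\mathbb R^d\setminus\overline\Omega$ has a linear extension operator that is bounded on $L^2$, $H^1$ and $H^2$ simultaneously. Let $Rf$ be $f$ minus the extension of $f|_{\mathbb R^d\setminus\overline\Omega}$. Then $R$ is bounded on these three spaces over $\mathbb R^d$. The function $Rf$ vanishes outside $\Omega$, and $Rf=f$ if $f$ vanishes outside $\Omega$.

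Put $K_t(u)=\int\min(1,t^2|\xi|^2)|\hat u|^2\,d\xi$.

**Lemma 2.** For $u\in L^2(\Omega)$, extended by zero, and $t>0$,
$$K_t(u)\simeq\inf_{w\in H^1_0(\Omega)}\big(\|u-w\|^2+t^2\|\nabla w\|^2\big).$$

*Proof.* The triangle inequality gives $K_t(u)\le2\|u-w\|^2+2t^2\|\nabla w\|^2$.

Conversely, (3.3) gives $\min(1,t^2)\|u\|^2\le2K_t(u)$. For $t\ge1$, take $w=0$. For $t<1$, take $w=Rf$ with $\hat f=1_{\{|\xi|\le1/t\}}\hat u$. Since $u-w=R(u-f)$,
$$\|u-w\|^2+t^2\|\nabla w\|^2\lesssim\|u-f\|^2+t^2\|\nabla f\|^2+t^2\|u\|^2\lesssim K_t(u).\qquad\square$$

*Proof of Proposition 1.* (a) We can write $m(\tau)=\kappa+\int_{[0,\infty)}(\tau+t)^{-1}\rho(dt)$ for a positive measure $\rho$. Cauchy–Schwarz gives $2(m')^2\le mm''$, so $(1/m)''\le0$.

The symbol of $a$ is $\kappa+\alpha|\xi|^2+\int(1-\cos\xi\cdot y)\,\nu(dy)$. For $d\ge2$, consider the mean of $1-\cos(re_1\cdot y)$ over the unit sphere. It is continuous and positive for $r>0$, is asymptotic to $r^2/(2d)$ at zero, and tends to $1$ at infinity. It is therefore comparable to $r^2/(1+r^2)$, which proves the claim.

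For $d=1$, $\nu$ is a mixture of uniform distributions on intervals $[-t,t]$. With $r=t|\xi|$, the means of $1-\cos\xi y$ and of $\xi^2y^2/(1+\xi^2y^2)$ over such an interval are $1-r^{-1}\sin r$ and $1-r^{-1}\arctan r$. These are comparable.

(b) In terms of the Dirichlet eigenpairs $(\zeta_i,e_i)$, the infimum in Lemma 2 equals $\sum_i\frac{t^2\zeta_i}{1+t^2\zeta_i}(u,e_i)^2$. Integrate against $\mu$ and use (3.2). The terms containing $\kappa$ and $\alpha$ agree for the two forms. $\square$

## 4. The hat functions

Define the *scale* $k(\phi)\ge0$ by $2^{-k(\phi)-1}<h_\phi\le2^{-k(\phi)}$. By (M), the star of $\phi$ consists of boundedly many simplices, all of diameter $\simeq h_\phi$.

**Lemma 3.**

(a) For each fixed $C_0$, a ball of radius $C_02^{-k}$ contains the vertices of boundedly many hats of scale $k$.

(b) If $\phi\notin\Phi_0$, then $\sum_\chi P_{\phi\chi}=1$ and $\sum_\chi P_{\phi\chi}z_\chi=z_\phi$. Parents of boundary hats are boundary hats.

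(c) Hats in $\Phi_L$ have no children, and $\chi=\sum_\phi P_{\phi\chi}\phi$ for $\chi\notin\Phi_L$. Consequently, for all real families $Y=(Y_\phi)_{\phi\in\Phi}$,
$$\sum_{\phi\in\Phi_L}Y_\phi\phi=\sum_{\phi\in\Phi}(Y-PY)_\phi\,\phi.\tag{4.1}$$

(d) If $\chi$ is a parent of $\phi$, then $\omega_\phi\subset\omega_\chi$ and $k(\chi)\le k(\phi)\le k(\chi)+k_*$, where $k_*\lesssim1$. Each hat has boundedly many parents and children.

(e) $\#\Phi\le2(d+1)\,\#\mathcal T_L$.

*Proof.* (a) A hat is determined by its vertex and the simplices of its star. For the hats in question, these simplices have volume $\gtrsim2^{-kd}$ and lie in one ball of radius $\lesssim2^{-k}$. It suffices to bound the number of such simplices in $\bigcup_\ell\mathcal T_\ell$.

When a simplex is split between consecutive levels, (M) shows that each piece has at least a fixed fraction $c$ of its volume. Each piece thus has at most the fraction $1-c$. Hence almost every point lies in boundedly many of our simplices, and comparing volumes bounds their number.

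(b) The basis $\Phi_{\ell-1}$ reproduces affine functions, and interior hats vanish on $\Gamma$.

(c) A hat persists exactly as long as it vanishes at all new vertices, so the levels on which it occurs form an interval. Suppose $\chi\in\Phi_{\ell-1}$, $\phi\in\Phi_\ell$ and $\chi(z_\phi)>0$. If either hat belongs to both bases, then $\chi=\phi$.

Thus $\chi$ has children only on the level $\ell$ at which it disappears, and its nodal expansion in $\Phi_\ell$ involves only hats that are new on that level. This expansion is the asserted formula. It gives $\sum_\phi(PY)_\phi\phi=\sum_{\chi\notin\Phi_L}Y_\chi\chi$, which is (4.1).

(d) The inclusion follows from (c) and nonnegativity. By (M), $h_\chi\lesssim h_\phi$. Now apply (a).

(e) The vertex of a hat that is new on level $\ell$ belongs to a simplex that is new on that level. The refinement forest has at most $2\#\mathcal T_L$ distinct simplices. $\square$

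For $\phi\in\Phi^\circ$, let $\lambda_\phi(f)$ be the mean of $f$ over a ball in $\omega_\phi$ with center $z_\phi$ and radius $\simeq h_\phi$. For $\phi\in\Phi^\Gamma$, put $\lambda_\phi=0$.

Let $U_\phi$ be the ball with center $z_\phi$ and radius $C_0h_\phi$. Choose $C_0$ so large that the concentric ball of half the radius contains $\omega_\phi$ and the supports of all parents of $\phi$, and contains $\overline\Omega$ when $\phi\in\Phi_0$. By Lemma 3(a), the balls $U_\phi$ of any one scale have bounded overlap.

**Lemma 4.** If $f\in H^2(\mathbb R^d)$ vanishes outside $\Omega$, then
$$
h_\phi^{d}\Big|\lambda_\phi(f)-\sum_\chi P_{\phi\chi}\lambda_\chi(f)\Big|^2\lesssim h_\phi^4\,\|\nabla^2f\|_{L^2(U_\phi)}^2.
$$

*Proof.* The functional inside the absolute value has norm $\lesssim h_\phi^{-d/2}$ on $L^2(U_\phi)$. Choose an affine $q$ with $\|f-q\|_{L^2(U_\phi)}\lesssim h_\phi^2\|\nabla^2f\|_{L^2(U_\phi)}$. If $\phi\notin\Phi_0$ and all its parents are interior hats, the functional annihilates $q$ by Lemma 3(b), and we are done.

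Otherwise the half-radius ball meets $\Gamma$. Since $\Omega$ is Lipschitz, $|U_\phi\setminus\Omega|\gtrsim|U_\phi|$. As $q$ is affine,
$$\|q\|_{L^2(U_\phi)}\lesssim\|q\|_{L^2(U_\phi\setminus\Omega)}\le\|f-q\|_{L^2(U_\phi)}.$$
Hence $\|f\|_{L^2(U_\phi)}\lesssim h_\phi^2\|\nabla^2f\|_{L^2(U_\phi)}$, which again proves the claim. $\square$

## 5. A patch splitting that is uniform in $p$ and $g$

Degree-preserving splittings that are stable in both $L^2$ and $H^1$ are due to Falk and Winther [FW]; see also [KMR]. We give a short construction by rescaling barycentric coordinates. It weights Bernstein coefficients exponentially. A related splitting with linear weights is used for $L^2$ estimates in [DST].

**Lemma 5.** There are linear maps $Q_z$ on $L^2(\Omega)$ that preserve $H^1_0(\Omega)$, map $V$ into $V_z$, and satisfy $\sum_zQ_z=I$. On $T\in\mathcal T_L$, $Q_zf$ vanishes unless $z\in T$, and
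$$
\|Q_zf\|_{L^2(T)}\lesssim\|f\|_{L^2(T)},\qquad
\|\nabla Q_zf\|_{L^2(T)}\lesssim\|\nabla f\|_{L^2(T)}+h_T^{-1}\|f\|_{L^2(T)}.
$$

*Proof.* Number the vertices of $\mathcal T_L$ as $z_1,\dots,z_J$, with hats $\phi_1,\dots,\phi_J\in\Phi_L$. Fix $0\le j\le J$. Put $\rho_i=2^{1/p}$ for $i\le j$ and $\rho_i=1$ for $i>j$, and define

$$
W_j=\sum_i\rho_i\phi_i,\qquad
F_j=\frac1{W_j}\sum_i\rho_i\phi_i\,z_i,\qquad
G_jf=W_j^p\cdot(f\circ F_j).
$$

The map $F_j$ is a homeomorphism of $\overline\Omega$ that maps every simplex and every face onto itself. Its inverse has the same form, with $\rho_i^{-1}$ in place of $\rho_i$. Since $1\le\rho_i\le2$, both maps have Lipschitz constant $\lesssim1$ on each simplex.

Next, $W_j=1+(2^{1/p}-1)\sum_{i\le j}\phi_i$ and $p(2^{1/p}-1)\le1$. So $1\le W_j^p\le2$, and $|\nabla(W_j^p)|\lesssim h_T^{-1}$ on $T$. Hence $G_j$ preserves $H^1_0(\Omega)$ and satisfies both asserted bounds.

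A polynomial of degree at most $p$ on $T$ can be written as $U((\phi_i)_{z_i\in T})$ with $U$ homogeneous of degree $p$. Its image under $G_j$ is $U((\rho_i\phi_i)_{z_i\in T})$. Therefore $G_jV\subset V$.

Finally, $G_0=I$, $G_J=2I$, and $G_jf=G_{j-1}f$ on simplices not containing $z_j$. Take $Q_{z_j}=G_j-G_{j-1}$. $\square$

Define $Sf=\sum_{\phi\in\Phi_L}\lambda_\phi(f)\phi$. The averaging balls lie in the stars, so

$$\|Sf\|^2\lesssim\sum_{\phi\in\Phi_L}h_\phi^d\lambda_\phi(f)^2\lesssim\|f\|^2.\tag{5.1}$$

For $w\in H^1_0(\Omega)$, write $w-Sw=\sum_{\phi\in\Phi_L}(w-\lambda_\phi(w))\phi$. The Poincaré inequality on interior stars and the Friedrichs inequality on boundary stars give the standard Clément estimate

$$
\sum_{T\in\mathcal T_L}\Big(h_T^{-2}\|w-Sw\|_{L^2(T)}^2+\|\nabla(w-Sw)\|_{L^2(T)}^2\Big)\lesssim\|\nabla w\|^2.
$$

By Lemma 5, the maps $T_z=Q_z(I-S)$ therefore satisfy
$$\sum_z\|T_zf\|^2\lesssim\|f\|^2,\qquad\sum_z\|\nabla T_zw\|^2\lesssim\|\nabla w\|^2.$$
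Apply these bounds to $u=(u-w)+w$ and minimize over $w$. Lemma 2 gives $\sum_zK_t(T_zu)\lesssim K_t(u)$ for all $t$. By (3.2), every $u\in V$ satisfies

$$
u-Su=\sum_zT_zu,\qquad T_zu\in V_z,\qquad\sum_z\|T_zu\|_g^2\lesssim\|u\|_g^2.\tag{5.2}
$$

## 6. The stable decomposition

For coefficients $c=(c_\phi)_{\phi\in\Phi^\circ}$, put
$$\mathcal E(c)=\sum_{\phi\in\Phi^\circ}\frac{h_\phi^d\,c_\phi^2}{\beta(h_\phi)},$$
with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$. Write $g_k=g(4^{-k})$, so that $g_k/4\le g_{k+1}\le g_k$.

**Proposition 6.** Every $u\in V$ has a decomposition $u=\sum_{\phi\in\Phi^\circ}c_\phi\phi+\sum_zv_z$, with $v_z\in V_z$, such that
$$\mathcal E(c)+\sum_z\|v_z\|_g^2\lesssim\|u\|_g^2.$$

*Proof.* **Step 1: splitting in frequency.** This step is a Fourier version of the summation by parts in [BNWX, Lemma 3.3].

Fix $N>\max_\phi k(\phi)$. Put $\beta_n=g_n-g_{n+1}$ for $0\le n<N$, and $\beta_N=g_N$. Then $\sum_{n=j}^N\beta_n=g_j$. Let $j(\xi)$ be the least $j\in\{0,\dots,N\}$ with $|\xi|\le2^j$, or $N$ if there is none. Define
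$$\hat f_n(\xi)=\frac{\beta_n}{g_{j(\xi)}}\,1_{\{j(\xi)\le n\}}\,\hat u(\xi),\qquad0\le n\le N.$$
Then $\sum_nf_n=u$, and

$$\sum_n\frac{\|f_n\|^2}{\beta_n}=\int\frac{|\hat u|^2}{g_{j(\xi)}}\,d\xi\le5\|u\|_g^2.\tag{6.1}$$

Here we used (3.1) for $|\xi|>1$, and (3.3) with $h=1$ for $|\xi|\le1$.

Put $u_n=Rf_n$. These functions vanish outside $\Omega$, sum to $u$, and satisfy $\|u_n\|\lesssim\|f_n\|$. For $n<N$, the spectrum of $f_n$ lies in $\{|\xi|\le2^n\}$, so $\|\nabla^2u_n\|\lesssim4^n\|f_n\|$.

**Step 2: expanding $u_n$ in hats of scale at least $n$.** For $n<N$, put
$$Y^n_\phi=1_{\{k(\phi)\ge n\}}\lambda_\phi(u_n),\qquad c^n=Y^n-PY^n.$$
By Lemma 3(b) and (d), $c^n_\phi=0$ if $\phi\in\Phi^\Gamma$ or $k(\phi)<n$. We claim that

$$\sum_{k(\phi)=k}h_\phi^d|c^n_\phi|^2\lesssim16^{n-k}\|f_n\|^2\qquad(k\ge n).\tag{6.2}$$

For $k<n+k_*$, use $h_\phi^d|c_\phi^n|^2\lesssim\|u_n\|_{L^2(U_\phi)}^2$. For $k\ge n+k_*$, all parents have scale at least $n$, so Lemma 4 applies. In both cases the bounded overlap of the $U_\phi$ gives (6.2).

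By concavity, the slope of $g$ over $[h^2/4,h^2]$ is nonincreasing in $h$. Hence so is $\beta(h)/h^2$, and
$$\beta(h_\phi)\ge4^{n-k-1}\beta_n\qquad\text{if }k(\phi)=k\ge n.$$

Put $c=\sum_{n<N}c^n$. If $\beta(h_\phi)=0$, then $f_n=0$ for all $n\le k(\phi)$, so $c_\phi=0$. For $k(\phi)=k$, Cauchy–Schwarz gives $c_\phi^2\le2\sum_{n\le k}2^{k-n}|c_\phi^n|^2$. Thus, by (6.2) and (6.1),

$$
\mathcal E(c)\lesssim\sum_{n<N}\sum_{k\ge n}2^{k-n}\,4^{k-n}\,16^{n-k}\,\frac{\|f_n\|^2}{\beta_n}\lesssim\|u\|_g^2.
$$

**Step 3: the remainder.** By (4.1),
$$
Su-\sum_\phi c_\phi\phi=\sum_{\phi\in\Phi_L\cap\Phi^\circ}e_\phi\phi,\qquad
e_\phi=\sum_{n>k(\phi)}\lambda_\phi(u_n).
$$
Cauchy–Schwarz gives $e_\phi^2\le g_{k(\phi)+1}\sum_n\lambda_\phi(u_n)^2/\beta_n$. Also $g_{k(\phi)+1}\le g(h_\phi^2)$. By (3.4), (5.1) and (6.1),
$$
\sum_\phi\|e_\phi\phi\|_g^2\lesssim\sum_n\frac1{\beta_n}\sum_{\phi\in\Phi_L}h_\phi^d\lambda_\phi(u_n)^2\lesssim\|u\|_g^2.
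$$
Let $\phi\in\Phi_L$ be the hat at $z$. Take $v_z=T_zu+e_\phi\phi$, with $e_\phi=0$ for $z\in\Gamma$, and use (5.2). $\square$

## 7. Interaction bounds and proofs of Theorems 1 and 2

**Proposition 7.** Let $a$ be an isotropic Lévy form with $m\lesssim1/g$. Then

$$
\sum_{\phi,\chi\in\Phi^\circ}|c_\phi|\,|c'_\chi|\,|a(\phi,\chi)|\lesssim\mathcal E(c)^{1/2}\mathcal E(c')^{1/2}\tag{7.1}
$$

whenever both energies are finite. For $v_z,v_z'\in V_z$,

$$
\sum_{z,z'}|a(v_z,v'_{z'})|\le2(d+1)\Big(\sum_z\|v_z\|_a^2\Big)^{1/2}\Big(\sum_z\|v'_z\|_a^2\Big)^{1/2}.\tag{7.2}
$$

*Proof.* For (7.2) we use the overlap count from [FHMP]. For each $y$ and almost every $x$, at most $2(d+1)$ of the numbers $\delta_yv_z(x)$ are nonzero. The same holds for $v_z(x)$ and $\nabla v_z(x)$. Apply Cauchy–Schwarz to the sums and then to the integrals.

For (7.1), it suffices to treat $c=c'$. Indeed, one can normalize both families and apply that case to $|c|+|c'|$. Put
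$$M_k^2=\sum_{k(\phi)=k}h_\phi^dc_\phi^2.$$

**Step 1: one jump and two scales.** Fix $y$ and $k\le n$, and put $t_k=\min(1,2^k|y|)$. Let $\phi$ and $\chi$ range over the interior hats of scales $k$ and $n$, respectively. We have
$$(\delta_y\phi,\delta_y\chi)=(\Delta_y\phi,\chi),\qquad\Delta_y\phi=2\phi-\phi(\cdot+y)-\phi(\cdot-y).$$

Pointwise, $|\Delta_y\phi|\lesssim t_k$, and at each point only boundedly many of these functions are nonzero. Moreover, $\Delta_y\phi$ vanishes at distance greater than $|y|$ from the $(d-1)$-faces of the simplices in the star of $\phi$. Hence $\|\Delta_y\phi\|_{L^1}\lesssim2^{-kd}t_k^2$; when $t_k=1$, this follows directly from $\|\Delta_y\phi\|_{L^1}\le4\|\phi\|_{L^1}$. Since $\sum_\chi\chi\lesssim1$, we obtain
$$\sum_\chi|(\Delta_y\phi,\chi)|\lesssim2^{-kd}t_k^2.$$

We also have
$$\sum_\phi|(\Delta_y\phi,\chi)|\lesssim2^{-nd}t_kt_n.$$
For $t_n=1$, this follows from the pointwise bound. For $t_n<1$, only boundedly many $\phi$ contribute, and each $\Delta_y\phi$ is nonzero on a part of $\omega_\chi$ of measure $\lesssim|y|2^{-n(d-1)}$.

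The Schur test now gives

$$\sum_{\phi,\chi}|c_\phi c_\chi|\,|(\delta_y\phi,\delta_y\chi)|\lesssim t_k^{3/2}t_n^{1/2}M_kM_n.\tag{7.3}$$

**Step 2: integration over the jumps.** Taking $|y|>1$ in (7.3) gives the same bound for $(\phi,\chi)$, with factor $1$. Dividing by $|y|^2$ and letting $y\to0$ along the coordinate axes gives it for $(\nabla\phi,\nabla\chi)$, with factor $(4^k)^{3/4}(4^n)^{1/4}$. Since
$$\kappa+\alpha4^k+\int t_k^2\,\nu(dy)\le2m(4^{-k})\lesssim1/g_k,$$
Hölder's inequality shows that the left side of (7.1) is at most a constant times
$$\sum_{k\le n}g_k^{-3/4}g_n^{-1/4}M_kM_n.\tag{7.4}$$

**Step 3: summation over the scales.** Put $b_k=g_k-g_{k+2}$, $\varepsilon_k=b_k/g_k$ and $x_k=M_k/\sqrt{b_k}$. Since $\beta(h_\phi)\le b_{k(\phi)}$, we have $\sum_kx_k^2\le\mathcal E(c)$. The sum (7.4) equals

$$
\sum_{k\le n}\Big(\frac{g_n}{g_k}\Big)^{1/4}\sqrt{\varepsilon_k\varepsilon_n}\,x_kx_n
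\le\sum_{k\le n}\Big(\frac{g_n}{g_k}\Big)^{1/4}\big(\varepsilon_nx_k^2+\varepsilon_kx_n^2\big).
$$

Because $g_k/16\le g_{k+2}\le g_k$,
$$
\varepsilon_ng_n^{1/4}\simeq g_n^{1/4}-g_{n+2}^{1/4},\qquad
\varepsilon_kg_k^{-1/4}\simeq g_{k+2}^{-1/4}-g_k^{-1/4}.
$$
Telescoping gives $\sum_{n\ge k}\varepsilon_ng_n^{1/4}\lesssim g_k^{1/4}$ and $\sum_{k\le n}\varepsilon_kg_k^{-1/4}\lesssim g_n^{-1/4}$. Hence (7.4) is $\lesssim\sum_kx_k^2\le\mathcal E(c)$. $\square$

**Proof of Theorem 1.** The standard additive Schwarz identity [BNWX, Lemma 3.1] states that

$$
\langle B^{-1}u,u\rangle=\min\Big\{\mathcal E(c)+\sum_z\|v_z\|_a^2:\ u=\sum_{\phi\in\Phi^\circ} c_\phi\phi+\sum_zv_z,\ v_z\in V_z\Big\}.
$$

By Proposition 6, this is $\lesssim a(u,u)$.

For the converse, take $\kappa,\alpha,\mu$ from (3.2). Let $\nu$ be the $\mu$-mixture of the uniform probability measures on the balls $\{|y|<t\}$. These data define an isotropic Lévy form $a'$ whose function $m$ is comparable to $1/g$. By Proposition 1(a), $a'(v,v)\simeq\|v\|_g^2\simeq a(v,v)$ on $V$. Applying Proposition 7 to $a'$ gives
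$$a(u,u)\lesssim\mathcal E(c)+\sum_z\|v_z\|_a^2$$
for every decomposition of $u$. Thus $\langle B^{-1}u,u\rangle\simeq a(u,u)$. $\square$

**Proof of Theorem 2.** We follow the usual argument for successive subspace correction [Xu]. Omit the hats with $\theta_\phi=0$, and number the remaining steps in order of application, with $\theta_i=1$ for the patches. Given $e_0\in V$, set
$$d_i=\theta_i\Pi_ie_{i-1},\qquad e_i=e_{i-1}-d_i.$$
Since $0<\theta_i\le1$,

$$
\|e_0\|_a^2-\|Ee_0\|_a^2=\sum_i\theta_i(2-\theta_i)\|\Pi_ie_{i-1}\|_a^2\ge\sum_i\theta_i^{-1}\|d_i\|_a^2=:\Sigma^2.
$$

By (3.4), $\theta_\phi^{-1}\|\phi\|_a^2\simeq h_\phi^d/\beta(h_\phi)$. So Proposition 6 gives $e_0=\sum_iv_i$, with $v_i$ in the range of $\Pi_i$ and $\sum_i\theta_i^{-1}\|v_i\|_a^2\lesssim\|e_0\|_a^2$. Using $e_0=e_{i-1}+\sum_{j<i}d_j$, we get

$$\|e_0\|_a^2=\sum_i\theta_i^{-1}a(d_i,v_i)+\sum_{j<i}a(d_j,v_i).$$

The first sum is $\lesssim\Sigma\|e_0\|_a$ by Cauchy–Schwarz. In the second, (7.1) gives the same bound for pairs of hats, and (7.2) gives it for pairs of patches.

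All hats precede all patches, so the remaining terms add up to $a\big(\sum_{\text{hats}}d_j,\sum_{\text{patches}}v_i\big)$. By Cauchy–Schwarz and Proposition 7, this is also $\lesssim\Sigma\|e_0\|_a$. Hence $\|e_0\|_a\lesssim\Sigma$, which proves the contraction. $\square$

## 8. The censored Laplacian

First we note that (2.1), with $g(\tau)=\tau^s$, cannot be uniform for this problem. Since $H^1_0(\Omega)$ is dense in $H^{1/2}(\Omega)$, uniform refinement provides discrete functions $v\to\mathbf 1$ in $H^{1/2}(\Omega)$. For these, $a_{1/2}(v,v)/\|v\|_g^2\to0$, while the ratio is positive for any fixed $v\ne0$. By Theorem 1, the condition number is unbounded in $L$ at $s=1/2$. By continuity in $s$ at fixed $L$, there is no uniform bound for $s>1/2$ either.

From now on $p=1$, and $\mathbf 1$ is adjoined as in Section 2, with $\omega_{\mathbf 1}=\overline\Omega$ and $h_{\mathbf 1}=1$. Every row of $P$ indexed by a hat now sums to $1$. Identity (4.1) remains true with $\Phi\cup\{\mathbf 1\}$ on the right. Put $\Phi^*=\Phi^\Gamma\cup\{\mathbf 1\}$.

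The recursion (2.2) is modeled on the series and parallel laws for conductances. It yields two exact identities.

**Lemma 8.** Let $Y$ be a real family on $\Phi^*$ that vanishes on $\Phi^\Gamma\cap\Phi_L$. On $\Phi^*$, put $X=PY$ and $c=Y-X$. For $\chi\in\Psi$, put $\eta_\chi=Y_\chi-\gamma_\chi X_\chi$. Then $Y\mapsto\eta$ is a bijection onto $\mathbb R^\Psi$, and

$$\sum_{\chi\in\Psi}\eta_\chi\tilde\chi=\sum_{\phi\in\Phi^*}c_\phi\phi,\tag{8.1}$$

$$
\sum_{\chi\in\Psi}(w_\chi+D_\chi)\eta_\chi^2
=\sum_{\phi\in\Phi^\Gamma}w_\phi\Big[c_\phi^2+(1-\gamma_\phi)\sum_\chi P_{\phi\chi}(Y_\chi-X_\phi)^2\Big].\tag{8.2}
$$

*Proof.* All parents of boundary hats lie in $\Psi$, so $X$ is well defined. The map $Y\mapsto\eta$ is triangular with unit diagonal, hence bijective. By (2.2) and Lemma 3(c),

$$
\begin{aligned}
\sum_{\chi\in\Psi}\eta_\chi\tilde\chi
&=\sum_{\chi\in\Psi}Y_\chi\Big(\tilde\chi-\sum_{\phi\in\Phi^\Gamma}P_{\phi\chi}\gamma_\phi\tilde\phi\Big)
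=\sum_{\chi\in\Psi}Y_\chi\sum_{\phi\in\Phi^\circ}P_{\phi\chi}\phi\\
&=\sum_{\chi\in\Psi}Y_\chi\Big(\chi-\sum_{\phi\in\Phi^\Gamma}P_{\phi\chi}\phi\Big).
\end{aligned}
$$

This is (8.1).

At each index in $\Psi$, completing the square gives
$$wc^2+DY^2=(w+D)\eta^2+w(1-\gamma)X^2.$$
At each index in $\Phi^\Gamma\cap\Phi_L$, we have $wc^2=w(1-\gamma)X^2$. Sum these identities and insert
$$\sum_{\chi\in\Psi} D_\chi Y_\chi^2=\sum_{\phi\in\Phi^\Gamma}w_\phi(1-\gamma_\phi)\sum_\chi P_{\phi\chi}Y_\chi^2.$$
Since $\sum_\chi P_{\phi\chi}Y_\chi^2-X_\phi^2=\sum_\chi P_{\phi\chi}(Y_\chi-X_\phi)^2$, we obtain (8.2). $\square$

**Proof of Theorem 3.** By the additive Schwarz identity, $\langle B_s^{-1}u,u\rangle$ is the minimum of
$$\mathcal F=\sum_{\phi\in\Phi^\circ}w_\phi c_\phi^2+\sum_{\chi\in\Psi}(w_\chi+D_\chi)\eta_\chi^2$$
over all representations $u=\sum_{\Phi^\circ}c_\phi\phi+\sum_\Psi\eta_\chi\tilde\chi$. We show that this minimum is comparable to $a_s(u,u)$.

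**Step 1: $a_s(u,u)\lesssim\mathcal F$ for every representation.** By Lemma 8, we can write
$$u=c_{\mathbf 1}\mathbf 1+\sum_{\phi\in\Phi}c_\phi\phi\quad\text{on }\Omega,\qquad\sum_{\phi\in\Phi}w_\phi c_\phi^2\le\mathcal F.$$
The constant does not contribute to $a_s$. Put $v_k=\sum_{k(\phi)=k}c_\phi\phi$ and $M_k^2=\sum_{k(\phi)=k}h_\phi^dc_\phi^2$, now including the boundary hats.

Bounded overlap gives $\|v_k\|_{L^2(\Omega)}\lesssim M_k$ and $\|\nabla v_k\|_{L^2(\Omega)}\lesssim2^kM_k$. Each $\nabla\phi$ is piecewise constant on boundedly many simplices, so also
$$\|\delta_y(1_\Omega\nabla v_k)\|^2\lesssim4^k\min(1,2^k|y|)M_k^2.$$
Integrating against $|y|^{-d-1/2}dy$ yields $\|v_k\|_{H^{5/4}(\Omega)}\lesssim2^{5k/4}M_k$.

Let $f_k$ be the Stein extension of $v_k$. By interpolation, the extension operator is bounded on $H^{5/4}$, so
$$\int(1+2^{-k}|\xi|)^{5/2}|\hat f_k|^2\lesssim M_k^2.$$
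Summing two geometric series shows that, uniformly for $s\in[1/4,1)$,
$$\sum_{k\ge0}4^{-sk}(1+2^{-k}|\xi|)^{-5/2}\lesssim|\xi|^{-2s}.$$
In this range the normalizing constant of $(-\Delta)^s$ is comparable to $1-s$. Cauchy–Schwarz in $k$ therefore gives
$$a_s(u,u)\lesssim\int|\xi|^{2s}\Big|\sum_k\hat f_k\Big|^2\lesssim\sum_k4^{sk}M_k^2\lesssim\mathcal F.$$

**Step 2: a stable representation for $s\le3/4$.** Put $Y_\phi=u(z_\phi)$ for $\phi\in\Phi_L$. For every other $\phi\in\Phi\cup\{\mathbf 1\}$, let $Y_\phi$ be the mean of $u$ over $\omega_\phi$. Set $X=PY$ and $c=Y-X$.

Since $Y$ vanishes on $\Phi^\Gamma\cap\Phi_L$, identities (4.1) and (8.1) give a representation of $u$. For every hat $\phi$,
$$c_\phi^2+\sum_\chi P_{\phi\chi}(Y_\chi-X_\phi)^2=\sum_\chi P_{\phi\chi}(Y_\phi-Y_\chi)^2.$$
So (8.2) gives $\mathcal F\le\sum_{\phi,\chi}w_\phi P_{\phi\chi}(Y_\phi-Y_\chi)^2$.

If $\chi$ is a parent of $\phi$, then $\omega_\phi\subset\omega_\chi$, $h_\phi\simeq h_\chi$, and $Y_\chi$ is a mean value. Hence
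$$
h_\phi^d(Y_\phi-Y_\chi)^2\lesssim\|u-Y_\chi\|_{L^2(\omega_\phi)}^2\lesssim h_\chi^{-d}\iint_{\omega_\chi\times\omega_\chi}|u(x)-u(x')|^2\,dx\,dx'.
$$
For $\phi\in\Phi_L$, the first inequality uses that $u$ is affine on a simplex at $z_\phi$. Each $\chi$ has boundedly many children, and Lemma 3(a) gives
$$\sum_{\chi:\ x,x'\in\omega_\chi}h_\chi^{-d-2s}\lesssim|x-x'|^{-d-2s}.$$
Thus $\mathcal F\lesssim|u|_{s,\Omega}^2\le4a_s(u,u)$.

**Step 3: a stable representation for $s\ge3/4$.** We use the fractional Hardy inequality on a bounded Lipschitz domain:
$$\int_\Omega\frac{u^2}{\operatorname{dist}(x,\Gamma)^{2s}}\,dx\lesssim|u|_{s,\Omega}^2\qquad\big(u\in H^1_0(\Omega),\ 3/4\le s<1\big).$$
Uniformity in this range follows from the explicit constant in [LS, Theorem 1.1]; see also [BNWX, §4.3]. For $g(\tau)=\tau^s$, the inequality controls the interaction between $\Omega$ and its complement, so $\|u\|_g^2\lesssim a_s(u,u)$.

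Apply Proposition 6. Here $\beta(h)\simeq h^{2s}$. Each $V_z$ is either zero or spanned by one interior hat $\phi$, and $\|\phi\|_g^2\simeq w_\phi$. We therefore obtain a representation with $\eta=0$ and $\mathcal F\lesssim\|u\|_g^2\lesssim a_s(u,u)$.

**Cost.** One pass from children to parents computes all $D_\chi$, $\gamma_\chi$, $r(\phi)$ and $r(\tilde\chi)$, by Lemma 3(c) and (2.2). The transposed pass assembles $B_sr$. By Lemma 3(d) and (e), each pass costs $O(\#\mathcal T_L)$ operations. $\square$
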